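\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{A short proof of the $G$-martingale decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, Song's decomposition of the $G$-martingale generated by
$\xi\in L^\beta_G(\Omega_T)$, $\beta>1$, is proved without the regularity
theory of fully nonlinear parabolic equations. We approximate the
$G$-martingale by supermartingales obtained from a convolution. We then pass
to the limit with one inequality for their increasing parts, which follows,
for all exponents at once, from an integration by parts. The representation
of symmetric $G$-martingales and the existence of quasi-continuous versions
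follow in a few lines.
\end{abstract}

{\bf MSC-classification}: 60G44, 60G48, 60G65, 60H05

\section{Introduction}

Peng's $G$-expectation $\E$ is a sublinear expectation on path space under
which the canonical process $B$ is a Brownian motion with uncertain
covariance. Unlike a continuous classical martingale, a continuous
$G$-martingale can decrease without being constant. This led [P07] to ask for
a decomposition
\begin{equation}\label{dec}
\E_t(\xi)=\E(\xi)+\int_0^tZ_s\,dB_s-K_t,\qquad t\in[0,T],
\end{equation}
with $K$ increasing, and to establish it for cylindrical $\xi$. [STZ11]
obtained (\ref{dec}) on a space containing $L^\beta_G(\Omega_T)$ for every
$\beta>2$, and [S11, Theorem 4.5] obtained it for every $\beta>1$.

The proofs known to us, including the later versions for backward equations
in [HJPS14] and [HJL22], have three steps.
\begin{itemize}
\item[(a)] For cylindrical $\xi$, It\^o's formula is applied to the solution
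of the $G$-heat equation, or of a non-degenerate approximation of it. This
needs Krylov's interior $C^{2,\alpha}$ estimate [K87], which is by far the
deepest ingredient.
\item[(b)] A maximal inequality controls $\sup_t|\E_t(\xi)|$.
\item[(c)] Two a priori estimates are derived from It\^o's formula for the
square. The first bounds a single decomposition, by playing coupled
inequalities for $Z$ and $K$ against each other. The second bounds the
difference of two decompositions.
\end{itemize}

Our aim is to prove the theorem of [S11], in full and in every dimension,
with (a) removed and (c) reduced to a single first-order computation.

Step (a) can be removed because the approximating processes need not be
$G$-martingales. Once (\ref{dec}) holds, $-K$ is a $G$-martingale
automatically. So it is enough to approximate by supermartingales, and a plain
convolution produces smooth ones (Lemma 3.2). In place of (c) we prove
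\[
\|K_T-K'_T\|_p^{p+1}\le \frac{2(p+1)^2}{p-1}\,
\big\|\sup_t|Y_t-Y'_t|\big\|_p\,\|K_T+K'_T\|_p^p,\qquad p>1,
\]
for supermartingales $Y,Y'$ with increasing parts $K,K'$ (Theorem 3.4). This
compares two decompositions, and with $Y'=0$ it also bounds a single one.
Besides classical stochastic calculus, we use only the basic properties of
$\E$ and its representation as an upper expectation, as all earlier proofs do.

Several ideas are borrowed. Smoothing the solution of a convex Bellman
equation into a supersolution is a standard device, familiar from Krylov's
work on approximation schemes [K97]. Step (b) is kept: the inequality is due
to [S11] and [STZ11], and our Lemma 3.3 follows the weak-type argument of
[STZ11] and [HJL22]. Under a single probability, convergence of the
decompositions of uniformly convergent semimartingales was studied in [BP90].
The integration by parts in Theorem 3.4 is the one behind Meyer's energy
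inequality and the Garsia--Neveu lemma [DM82], and the case $Y'=0$ is an
inequality of Meyer's type, used for backward equations in [BPTZ18]. We have
not found elsewhere the weighted form of this argument that handles
differences for all $p>1$, nor a proof of (\ref{dec}) that avoids Krylov's
estimate.

Section 2 fixes the notation and lists the facts we quote. Section 3
introduces the approximating supermartingales and proves the two estimates.
The decomposition theorem is proved in Section 4, and quasi-continuity in
Section 5.

\section{Preliminary}

The material of this section is standard; see [P19] and [DHP11].

\subsection{$G$-expectation}

Let $\Omega_T=C_0([0,T];\R^d)$, with canonical process $B$. Let
$G(A)=\frac12\max_{\gamma\in\Gamma}\tr(\gamma A)$, where $\Gamma$ is a compact
convex set of symmetric matrices. As in [S11], $G$ is non-degenerate, that is,
the matrices in $\Gamma$ are positive definite. We write $L_{ip}(\Omega_t)$
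for the space of variables $\varphi(B_{t_1},\dots,B_{t_n})$ with $t_i\le t$ and
$\varphi$ bounded and Lipschitz.

Let $\zeta$ be $G$-normally distributed under a sublinear expectation
$\tilde E$. For bounded Lipschitz $\psi$ and $h\ge0$, put
$S_h\psi(x)=\tilde E[\psi(x+\sqrt h\,\zeta)]$. The identity defining the
$G$-normal distribution says that $S_{h+k}=S_hS_k$.

\head{Definition 2.1} Let $\xi=\varphi(B_{t_1},\dots,B_{t_n})\in
L_{ip}(\Omega_T)$, with $0=t_0<\dots<t_n=T$. Starting from
$\varphi_n=\varphi$, define backwards, for $y=(y_1,\dots,y_{i-1})$ and all real
$t\le t_i$,
\[
u_i(t,x,y)=S_{t_i-t}[\varphi_i(y,\cdot)](x),\qquad
\varphi_{i-1}(y)=u_i(t_{i-1},y_{i-1},y).
\]
With $\eta_i=(B_{t_1},\dots,B_{t_{i-1}})$, the conditional $G$-expectation is
\begin{equation}\label{cond}
\E_t(\xi)=u_i(t,B_t,\eta_i),\qquad t\in[t_{i-1},t_i],
\end{equation}
and $\E=\E_0$.

\medskip
Directly from the formula for $S_h$, each $u_i$ is bounded, Lipschitz in
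$(x,y)$ and $\frac12$-H\"older in $t$, uniformly in the other variables. So
(\ref{cond}) is continuous in $(t,\omega)$. For fixed $(t,\omega)$ it is a
sublinear expectation in $\xi$, and Jensen's inequality gives
\begin{equation}\label{jensen}
|\E_t(\xi)-\E_t(\xi')|^p\le\E_t(|\xi-\xi'|^p),\qquad p\ge1.
\end{equation}

Let $L^p_G(\Omega_t)$ be the completion of $L_{ip}(\Omega_t)$ under
$\|\xi\|_{p,G}=\E(|\xi|^p)^{1/p}$. Then $\E_t$ extends to a sublinear
contraction from $L^p_G(\Omega_T)$ to $L^p_G(\Omega_t)$. It satisfies
$\E_s\E_t=\E_s$ for $s\le t$, and $\E_t(\theta+\xi)=\theta+\E_t(\xi)$ for
$\theta\in L^1_G(\Omega_t)$. A process $M$ with $M_t\in L^1_G(\Omega_t)$ is a
$G$-martingale if $\E_s(M_t)=M_s$ whenever $s\le t$.

\head{Theorem 2.2} ([DHP11]) Let $W$ be a classical $d$-dimensional Brownian
motion. Let $\cP$ be the weak closure of the set of laws of
$\int_0^\cdot\sigma_s\,dW_s$, where $\sigma$ is progressive with values in
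$\{\gamma^{1/2}:\gamma\in\Gamma\}$. Then $\cP$ is weakly compact, and
$\E(\xi)=\sup_{P\in\cP}E_P(\xi)$ for $\xi\in L^1_G(\Omega_T)$.

\medskip
Taking $\sigma$ constant, we see that
\begin{equation}\label{gauss}
S_h\psi(x)\ge E[\psi(x+\gamma^{1/2}W_h)],\qquad\gamma\in\Gamma,\ 0\le h\le T.
\end{equation}
Under each $P\in\cP$, the process $B$ is a martingale and
\begin{equation}\label{qv}
d\langle B\rangle_t=a_t\,dt\quad\text{with } a_t\in\Gamma.
\end{equation}
Indeed, by uniform moment bounds, the martingale property of $B$ and the
supermartingale property of $\frac12(AB_t,B_t)-G(A)t$, for symmetric $A$,
survive weak limits; see also [P19, Corollary 3.5.8].

We extend $\|\cdot\|_{p,G}$ to all Borel variables as
$\sup_{P\in\cP}\|\cdot\|_{L^p(P)}$, and put $c=\sup_{P\in\cP}P$. A property
holds quasi-surely (q.s.) if it holds almost surely under every $P\in\cP$.
Under a fixed $P$ we use the usual augmentation of the filtration of $B$. For
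a process $Y$ we write $Y^*=\sup_{t\le T}|Y_t|$.

\subsection{Stochastic integrals}

For $p\ge1$, the space $H^p_G(0,T)$ is the completion of the $\R^d$-valued step
processes $\sum_j\theta_j1_{[s_j,s_{j+1})}$, with components of $\theta_j$ in
$L_{ip}(\Omega_{s_j})$, under the norm
\[
\|Z\|_{H^p_G}=\Big\|\Big(\int_0^T|Z_t|^2dt\Big)^{1/2}\Big\|_{p,G}.
\]
The integral $I_t(Z)=\int_0^tZ_s\,dB_s\in L^p_G(\Omega_t)$ extends by
continuity from step processes to $H^p_G(0,T)$. It has a continuous version,
which is the classical It\^o integral under every $P\in\cP$. Since
$\E_s[\pm(I_t(Z)-I_s(Z))]=0$ for $s\le t$, sublinearity gives
\begin{equation}\label{sym}
\E_s[\theta+I_t(Z)]=\E_s(\theta)+I_s(Z),\qquad\theta\in L^1_G(\Omega_T).
\end{equation}
By (\ref{qv}) and the inequalities of Doob and Burkholder--Davis--Gundy under
each $P$,
\begin{equation}\label{bdg}
\|Z\|_{H^p_G}\asymp\|I_T(Z)\|_{p,G}\asymp\|I(Z)^*\|_{p,G},\qquad p>1,
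\end{equation}
where $\asymp$ means equivalence up to constants depending on $p$ and $\Gamma$.

\section{Elementary supermartingales}

In this section we approximate cylindrical $G$-martingales by processes whose
decomposition is explicit, and we prove the estimates needed to take limits.

\head{Definition 3.1} A continuous process $Y$ is an \emph{elementary
supermartingale} if
\[
Y_t=Y_0+I_t(Z)-K_t,\qquad t\in[0,T],\ \text{q.s.},
\]
where $Y_0$ is a constant, $Z\in H^p_G(0,T)$ for all $p\ge1$, and $K$ is
continuous and increasing, with $K_0=0$ and $K_T$ bounded.

\medskip
Such a $Y$ is a supermartingale under every $P\in\cP$. We do not ask that $-K$
be a $G$-martingale.

\head{Lemma 3.2} For $\xi\in L_{ip}(\Omega_T)$ and $\varepsilon>0$, there is an
elementary supermartingale $Y$ with $|Y_t-\E_t(\xi)|\le\varepsilon$ for all $t$.

\head{Proof.} We use the notation of Definition 2.1. For $\gamma\in\Gamma$,
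$0<h\le T$ and $t+h\le t_i$, the semigroup property and (\ref{gauss}) give
\begin{equation}\label{super}
u_i(t,x,y)\ge E[u_i(t+h,x+\gamma^{1/2}W_h,y)].
\end{equation}
Let $v_i=u_i*\rho$, where $\rho$ is a smooth probability density in $(t,x,y)$
with compact support in $\{t>0\}$. Then $v_i$ is defined for $t\le t_i$ and has
bounded derivatives of all orders. As $u_i$ is uniformly continuous, we have
$|v_i-u_i|\le\varepsilon/(2n)$ if the support of $\rho$ is close enough to the
origin. Inequality (\ref{super}) is linear in $u_i$ and holds for each
translate entering the convolution, so it holds for $v_i$. Subtracting
$v_i(t,x,y)$, dividing by $h$ and letting $h\downarrow0$, we obtain
\begin{equation}\label{pde}
\partial_tv_i+\tfrac12\tr(\gamma D^2_xv_i)\le0,\qquad\gamma\in\Gamma,\ t<t_i.
\end{equation}

Let $Y$ start at $\E(\xi)$ and have, on each $[t_{i-1},t_i]$, the same
increments as $v_i(t,B_t,\eta_i)$. By (\ref{cond}), each of the $n$ intervals
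adds at most $\varepsilon/n$ to $|Y_t-\E_t(\xi)|$.

Put $Z_t=D_xv_i(t,B_t,\eta_i)$ on $[t_{i-1},t_i)$. Since $D_xv_i$ is bounded
and Lipschitz, $Z_t$ has components in $L_{ip}(\Omega_t)$, and
$\|Z_t-Z_s\|_{p,G}\le C|t-s|^{1/2}$ within each interval. So $Z$ is the limit
of its step approximations in every $H^p_G(0,T)$. Finally, put
$K=Y_0+I(Z)-Y$. Under each $P\in\cP$, It\^o's formula gives
\[
dK_t=-\big[\partial_tv_i+\tfrac12\tr(a_tD^2_xv_i)\big](t,B_t,\eta_i)\,dt
\quad\text{on }[t_{i-1},t_i].
\]
This density is bounded uniformly in $P$, and it is nonnegative by (\ref{qv})
and (\ref{pde}). $\Box$

\head{Lemma 3.3} Let $\xi,\xi'\in L_{ip}(\Omega_T)$ and $\beta\ge1$. Put
$D_t=\E_t(\xi)-\E_t(\xi')$ and $m=\|\xi-\xi'\|_{\beta,G}$. Then
\[
c(D^*>\lambda)\le(m/\lambda)^\beta\quad(\lambda>0),\qquad
\|D^*\|^\alpha_{\alpha,G}\le\frac{\beta}{\beta-\alpha}\,m^\alpha
\quad(1\le\alpha<\beta).
\]

\head{Proof.} Fix $P\in\cP$. The continuous nonnegative process
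$\E_t(|\xi-\xi'|^\beta)$ starts at $m^\beta$ and dominates $|D_t|^\beta$, by
(\ref{jensen}). By Lemma 3.2 it is a uniform limit of $P$-supermartingales,
hence is one itself. The maximal inequality for nonnegative supermartingales
gives $P(D^*>\lambda)\le(m/\lambda)^\beta$. Therefore
\[
E_P[(D^*)^\alpha]\le m^\alpha+\int_m^\infty\alpha\lambda^{\alpha-1}
(m/\lambda)^\beta\,d\lambda=\frac{\beta}{\beta-\alpha}\,m^\alpha.\quad\Box
\]

\head{Theorem 3.4} Let $Y,Y'$ be elementary supermartingales with increasing
parts $K,K'$. For $p>1$ and $C_p=2(p+1)^2/(p-1)$,
\begin{equation}\label{stab}
\|K_T-K'_T\|_{p,G}^{p+1}\le C_p\,\|(Y-Y')^*\|_{p,G}\,\|K_T+K'_T\|_{p,G}^p.
\end{equation}
In particular, $\|K_T\|_{p,G}\le C_p\|Y^*\|_{p,G}$.

\head{Proof.} Fix $P\in\cP$ and $\varepsilon>0$, and set
\[
D=Y-Y',\quad V=K-K',\quad A=\varepsilon+K+K',\quad H=\frac{|V|^{p-1}V}{A}.
\]
The processes $V,A,H$ are bounded, continuous and of finite variation, with
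$|V|\le A$ and $|dV|\le dA$. The ordinary chain rule gives
\[
d\,\frac{|V|^{p+1}}{A}\le(p+1)H\,dV,\qquad |dH|\le(p+1)A^{p-2}\,dA.
\]
Since $D+V$ is a square integrable $P$-martingale and $H_0=0$, integration by
parts yields
\begin{align*}
E_P\int_0^TH_t\,dV_t&=-E_P\int_0^TH_t\,dD_t=E_P\int_0^T(D_t-D_T)\,dH_t\\
&\le\frac{2(p+1)}{p-1}\,E_P[D^*A_T^{p-1}].
\end{align*}
Hence $E_P[|V_T|^{p+1}/A_T]\le C_pE_P[D^*A_T^{p-1}]$. Two applications of
H\"older's inequality, with norms taken in $L^p(P)$, now give
\[
\|V_T\|_p^{p+1}\le E_P\Big[\frac{|V_T|^{p+1}}{A_T}\Big]\,\|A_T\|_p
\le C_p\,\|D^*\|_p\,\|A_T\|_p^p.
\]
Let $\varepsilon\downarrow0$ and take the supremum over $P$ to get
(\ref{stab}). The last assertion is the case $Y'=0$, since $K_T$ is bounded.
$\Box$

\section{Application to $G$-martingale decomposition}

\head{Theorem 4.1} Let $\beta>1$ and $\xi\in L^\beta_G(\Omega_T)$. There is a
unique pair $(Z,K)$, with $Z\in H^1_G(0,T)$ and $K$ continuous, increasing and
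starting at $0$, such that for every $t\in[0,T]$
\[
\E_t(\xi)=\E(\xi)+\int_0^tZ_s\,dB_s-K_t\quad\text{q.s.}
\]
The process $-K$ is a $G$-martingale. Moreover, $Z\in H^\alpha_G(0,T)$ and
$K_T\in L^\alpha_G(\Omega_T)$ whenever $1\le\alpha<\beta$.

\head{Proof.} Choose $\xi^n\in L_{ip}(\Omega_T)$ with
$\|\xi^n-\xi\|_{\beta,G}\to0$. By Lemma 3.2, choose elementary supermartingales
$Y^n=Y^n_0+I(Z^n)-K^n$ with $|Y^n_t-\E_t(\xi^n)|\le1/n$ for all $t$. It is
enough to treat $1<\alpha<\beta$.

By Lemma 3.3, the sequence $(Y^n)$ is bounded and Cauchy for the norm
$\|(\cdot)^*\|_{\alpha,G}$. By Theorem 3.4, the sequence $(K^n_T)$ is first
bounded, and then Cauchy, for $\|\cdot\|_{\alpha,G}$. So
$I_T(Z^n)=Y^n_T-Y^n_0+K^n_T$ is Cauchy as well, and by (\ref{bdg}) the sequence
$(Z^n)$ converges in $H^\alpha_G(0,T)$. Its limit $Z$ does not depend on
$\alpha$, because the sequence does not. Define
\begin{equation}\label{K}
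K_t=\E(\xi)+I_t(Z)-\E_t(\xi)\in L^\alpha_G(\Omega_t).
\end{equation}
By (\ref{sym}) and $\E_s\E_t=\E_s$, the process $-K$ is a $G$-martingale.

Since $\E_t$ is a contraction, $\|K^n_t-K_t\|_{\alpha,G}\to0$ for every $t$.
Also $K^n=Y^n_0+I(Z^n)-Y^n$ is Cauchy for $\|(\cdot)^*\|_{\alpha,G}$, by
(\ref{bdg}). Along a subsequence with
$\sum_j\|(K^{n_{j+1}}-K^{n_j})^*\|_{\alpha,G}<\infty$, it therefore converges
uniformly in $t$, q.s. The limit is a version of $K$ which is continuous,
increasing and starts at $0$. This proves existence.

If $(Z',K')$ is another such pair, then $I(Z-Z')=K-K'$. Under every $P\in\cP$
this is a continuous local martingale of finite variation starting at $0$, so
it vanishes. Thus $K=K'$ and $I(Z-Z')=0$, and (\ref{bdg}) gives $Z=Z'$ once we
note that its first equivalence holds under each $P$ for any It\^o integrand.
$\Box$

\head{Corollary 4.2} If in addition $\E(\xi)+\E(-\xi)=0$, then
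$\xi=\E(\xi)+\int_0^TZ_s\,dB_s$, with $Z$ as in Theorem 4.1.

\head{Proof.} By (\ref{K}) and (\ref{sym}), $\E(K_T)=\E(\xi)+\E(-\xi)=0$. As
$K_T\ge0$, it vanishes q.s. $\Box$

\head{Remark 4.3} i) Non-degeneracy was used only to compare
$\int_0^T|Z_t|^2dt$ with $\langle I(Z)\rangle_T$, in (\ref{bdg}). If the norm
of $H^p_G(0,T)$ is replaced by $\|\langle I(Z)\rangle_T^{1/2}\|_{p,G}$, and
integrands at distance zero are identified, then the same proof applies to any
compact convex set $\Gamma$ of nonnegative matrices. Particular degenerate $G$
are treated in [STZ11] and [HJL22] through non-degenerate approximations.

ii) The exponent $1/(p+1)$ of $\|(Y-Y')^*\|_{p,G}$ that results from
(\ref{stab}) is smaller than the exponent $1/2$ in the earlier a priori
estimates. Any positive exponent is enough for Theorem 4.1.

\section{Quasi-continuity of $G$-martingales}

A process is called quasi-continuous if, for every $\varepsilon>0$, it is
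jointly continuous on $[0,T]\times O^c$ for some open set $O$ with
$c(O)<\varepsilon$. The weak-type bound of Lemma 3.3 gives [S11, Theorem 5.3]
directly, without the decomposition.

\head{Theorem 5.1} Every $G$-martingale $M$ admits a quasi-continuous version.

\head{Proof.} Choose $\xi^n\in L_{ip}(\Omega_T)$ converging to $M_T$ in
$L^1_G(\Omega_T)$, with $\|\xi^{n+1}-\xi^n\|_{1,G}\le4^{-n}$. The processes
$X^n_t=\E_t(\xi^n)$ are jointly continuous, so the sets
$O_n=\{(X^{n+1}-X^n)^*>2^{-n}\}$ are open. Lemma 3.3 with $\beta=1$ gives
$c(O_n)\le2^{-n}$. Outside the open set $\bigcup_{n>N}O_n$, whose capacity is
at most $2^{-N}$, the sequence $(X^n)$ converges uniformly in $(t,\omega)$. Its
limit, set equal to $0$ where it does not exist, is therefore
quasi-continuous. It is a version of $M$, because
$\|X^n_t-M_t\|_{1,G}\to0$ for every $t$. $\Box$

\end{document}
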